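\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Order at Every Temperature]{Order at Every Temperature in an Absolutely Summable Quantum Spin System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We construct a translation-invariant, absolutely summable interaction $\Phi$ of spins $1/2$ on $\Z^d$, $d \geq 2$, that has infinitely many ergodic equilibrium states at every finite positive temperature.
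	It satisfies $\sum_{X \ni 0} |X|^\gamma \|\Phi(X)\| < \infty$ for all $\gamma < 1/2$, so none of these norms guarantees a high-temperature phase.
	We also obtain translation-invariant $k$-body interactions of finite range and unit strength whose KMS states are non-unique at temperatures of order $\sqrt k / \log k$.
	The proof rests on an exact representation of the quantum system as a Widom--Rowlinson gas of rods.

	\bigskip

	\noindent \emph{Mathematics Subject Classification}: 82B10 (82B20, 82B26, 60K35).

	\medskip

	\noindent \emph{Keywords}: Quantum spin systems; multi-body interactions; equilibrium states; high temperature; symmetry breaking; Widom--Rowlinson model.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the question of whether a translation-invariant system of finite quantum spins must lose its order at high temperature.
The customary standing assumption on the interaction $\Phi$ is absolute summability, $\sum_{X \ni 0} \|\Phi(X)\| < \infty$, which bounds the interaction energy of any one spin with all the others.
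We show that the answer under this assumption is negative.

The classical positive answers all ask for more.
For quantum spins, uniqueness of the KMS state at high temperature holds when $\sum_{X \ni 0} \e^{\lambda |X|} \|\Phi(X)\|$ is finite for a suitable $\lambda > 0$.
See \cite[Proposition~6.2.45]{BR} and the refinements by Fr\"ohlich and Ueltschi \cite{FU} and by Drago, Pettinari and van de Ven \cite{DPV}.
The cluster expansion of Nguyen and Fern\'andez \cite{NF} uses an exponential weight as well.
For classical spins, Dobrushin's criterion needs only the weight $|X|$, see \cite{Dob, Simon}.
For classical interactions written in lattice gas form, Gallavotti and Miracle-Sol\'e \cite{GMS} need no weight at all.
It is therefore natural to ask whether a quantum system needs any weight in order to have a unique equilibrium state at high temperature.
To our knowledge, this has remained undecided.

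Several results point the other way without deciding the matter.
Dobrushin and Martirosyan \cite{DM} showed that multi-body terms can destroy analyticity at arbitrarily high temperature, which does not entail a coexistence of phases.
Israel \cite{Israel} found coexistence on a dense subset of a larger space of interactions, where the energy of a single spin may be unbounded.
More recently, Han, Huang, Komargodski, Lucas and Popov \cite{HHKLP} introduced local lattice models that stay ordered at arbitrarily high temperature, see also \cite{ANRS, Mehta, Lucas}.
These models escape the uniqueness theorems by having infinitely many states per site.

Our first main result, Theorem~\ref{thm:all}, exhibits a single absolutely summable interaction with two states per site that is ordered at every temperature.
It remains summable with the weight $|X|^\gamma$ for every $\gamma < 1/2$.
The second, Theorem~\ref{thm:finite}, is a quantitative version for $k$-body interactions of finite range.

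The underlying quantum effect is not new.
At small inverse temperature $\beta$, a term in the Hamiltonian behaves like a particle of activity about $\beta^2$, and anticommuting terms repel each other.
If each term anticommutes with about $k$ others, the repulsion matters once $\beta^2 k$ is large.
Putterman, Zlokapa and Cotler \cite{PZC} constructed $k$-body Pauli Hamiltonians with a phase transition on the scale $\beta \approx k^{-1/2}$.
Hastings and Schmidhuber \cite{HS} used the competition between two commuting families of terms to prove NP-hardness on the corresponding scale.
These are the closest earlier works.
Neither requires translation invariance at a fixed spin, and each of their Hamiltonians does have a high-temperature phase.

Translation invariance is a real obstruction, because averaging a Hamiltonian over translates destroys the effect, cf.\ Subsection~\ref{sec:relation}.
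We instead let conserved patterns in the spin configuration select the terms that are switched on.
The same patterns allot disjoint sets of qubits to infinitely many length scales.
At any given temperature, all sufficiently large scales are then ordered.

Section~\ref{sec:results} fixes the notation, states the results and compares them with earlier work.
Section~\ref{sec:rods} constructs the interactions and reduces both theorems to one criterion, Proposition~\ref{prop:criterion}.
Section~\ref{sec:WR} derives the representation as a gas of rods together with two estimates for it.
The proofs are completed in Section~\ref{sec:proofs}.

\section{Setup and main results} \label{sec:results}

\subsection{Interactions}

Let $\mathcal A$ be the quasi-local $C^*$-algebra of one qubit $\C^2$ per site of $\Z^d$.
We write $\mathcal A_X$ for the subalgebra belonging to a finite set $X$, $\alpha_x$ for the translation by $x \in \Z^d$ and $\tau$ for the normalised trace.
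An \emph{interaction} is a family of self-adjoint operators $\Phi(X) \in \mathcal A_X$ with $\Phi(X + x) = \alpha_x(\Phi(X))$, so translation invariance is always understood.
For $\gamma \geq 0$, we set
\[
	\|\Phi\|_\gamma := \sum_{X \ni 0} |X|^\gamma \|\Phi(X)\|.
\]
We call $\Phi$ \emph{absolutely summable} if $\|\Phi\|_0 < \infty$ and \emph{$k$-body} if $\Phi(X) = 0$ whenever $|X| > k$.
It has \emph{finite range} if $\Phi(X) \neq 0$ for only finitely many $X \ni 0$.
A \emph{symmetry} of $\Phi$ is an involutive automorphism of $\mathcal A$ that commutes with translations, maps local operators to local operators and fixes every $\Phi(X)$.

\subsection{Pressure and equilibrium states} \label{sec:pressure}

The facts in this subsection are standard, see \cite[Chapters~I--IV]{Israel} and \cite[Section~6.2]{BR}.
For self-adjoint $A \in \mathcal A$, the \emph{pressure}
\[
	p(A) := \lim_{\Lambda} \frac{1}{|\Lambda|} \log \tau\Big(\exp \sum_{x \in \Lambda} \alpha_x(A)\Big)
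\]
exists along cubes of diverging side length.
It is convex and $1$-Lipschitz in $A$.
It also equals the maximum of $s(\psi) + \psi(A)$ over all translation-invariant states $\psi$, where $s$ is the mean entropy normalised by $s(\tau) = 0$.
The maximisers form a compact convex set whose extreme points are ergodic.
For every self-adjoint $m \in \mathcal A$, there is a maximiser $\psi$ with
\begin{equation} \label{eq:tangent}
	\psi(m) = \lim_{b \downarrow 0} \frac{p(A + b m) - p(A)}{b}.
\end{equation}

The \emph{equilibrium states} of an absolutely summable interaction $\Phi$ at inverse temperature $\beta$ are the maximisers for $A = -\beta \sum_{X \ni 0} \Phi(X) / |X|$.
One may replace this $A$ by any observable that has the same expectation in all translation-invariant states.
If $\Phi$ has finite range, its equilibrium states are exactly its translation-invariant $\beta$-KMS states.

\subsection{Order at every temperature}

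\begin{theorem} \label{thm:all}
	Let $d \geq 2$.
	There is an interaction $\Phi$ with
	\[
		\|\Phi\|_\gamma < \infty \quad \text{for all } \gamma \in [0, 1/2)
	\]
	that has infinitely many ergodic equilibrium states at every $\beta \in (0, \infty)$.

	Moreover, there are symmetries $\Theta_n$ of $\Phi$, local observables $m_n$ with $\Theta_n(m_n) = -m_n$ and constants $c_n > 0$, $n \in \N$, with the following property.
	For every $\beta \in (0, \infty)$ and all $n \geq n_0(\beta)$, some equilibrium state $\psi$ satisfies $\psi(m_n) \geq c_n$.
\end{theorem}

Such an interaction necessarily has infinite range.
Its building blocks have finite range and yield the following.

\begin{theorem} \label{thm:finite}
	Let $d \geq 2$.
	There are constants $c, C > 0$ such that, for every sufficiently large $k$, some $k$-body interaction $\Phi$ of finite range with $\|\Phi\|_0 \leq 1$ has at least two translation-invariant $\beta$-KMS states whenever
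	\[
		C \, \frac{\log k}{\sqrt k} \leq \beta \leq c.
	\]
\end{theorem}

\subsection{Comments on the results}

At the lower end of the interval in Theorem~\ref{thm:finite}, we have $\|\beta \Phi\|_\gamma \leq C k^{\gamma - 1/2} \log k$.
Hence, for $\gamma < 1/2$, every neighbourhood of the origin in the Banach space with norm $\|\cdot\|_\gamma$ contains a finite-range interaction at which the pressure is not differentiable.

Theorem~\ref{thm:all} is phrased in terms of the variational principle because the latter makes sense for all absolutely summable interactions without reference to a dynamics.
We make no claim about $d = 1$ or about $\gamma \geq 1/2$.
In particular, we do not prove that the exponent $1/2$ is optimal.

\subsection{Relation to existing results} \label{sec:relation}

The Hamiltonians in \cite{PZC} are linear combinations of Pauli strings of weight at most $k$.
The coefficients have modulus at most $1$, and the moduli sum to at most $s$ at each qubit.
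It is shown there that the partition function has no zeros in a disc of radius of order $1 / \max\{s, \sqrt{sk}\}$, and that some such Hamiltonians have a phase transition on this scale.

Suppose now that $H$ is translation invariant, has strength $s = 1$ and consists of strings of weight $k$.
Each string has $k$ translates through any given site, so its coefficient is at most $1/k$ in modulus.
Applied to $kH$, the result of \cite{PZC} then gives a zero-free disc for $H$ whose radius does not depend on $k$.
Theorem~\ref{thm:finite} thus cannot hold within this class.
In our construction, about $k$ translates of a term have mutually orthogonal ranges, so their sum has the norm of a single one.

Three further ingredients have known origins.
Patterns that survive arbitrary changes of the data they enclose are the markers of symbolic dynamics, see, e.g., \cite{BLR}.
That averaging over random commutation signs removes crossing diagrams is the idea behind Speicher's central limit theorem \cite{Speicher}.
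Attaching a private Pauli operator to each term, so that only even powers have non-zero trace, appears in \cite{HS}.
The resulting gas is a relative of the Widom--Rowlinson model \cite{WR, Ruelle}, and we study it through a random-cluster representation in the manner of Chayes, Chayes and Koteck\'y \cite{CCK}.

\section{Preliminaries on frames and rods} \label{sec:rods}

It suffices to treat $d = 2$.
For $d > 2$, we place independent copies of the planar interaction on parallel planes, which leaves the pressure of planar observables unchanged.
From now on, $c$ and $C$ denote universal positive constants that may change from line to line, and distances refer to the maximum norm.
The common eigenvectors of the Pauli operators $Z_x$ are written $|\sigma\rangle$ with bits $\sigma_x \in \{0, 1\}$.
Operator identities are to be read in a sufficiently large finite box.

\subsection{Frames}

Let $e_1 = (1, 0)$ and $\ell \geq 2$.
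A configuration $\sigma$ has a \emph{frame} of \emph{type} $\ell$ at $x$ if the bits on the $\ell + 6$ sites $x - \ell e_1, \ldots, x + 5 e_1$ read
\[
	1 \, \underbrace{0 \cdots 0}_{\ell} \, 1 * 1 * 1
\]
with arbitrary entries $*$.
We call $x + 2 e_1$ and $x + 4 e_1$ the first and second \emph{data site} of the frame, and its other sites \emph{fixed}.
The frame is said to lie in a set if $x$ does.

\begin{lemma} \label{lem:frames}
	Distinct frames have disjoint sets of data sites.
	Changing the bit at a data site neither destroys nor creates a frame.
\end{lemma}

\begin{proof}
	By a run we mean a maximal horizontal block of at least two zeros.
	Both horizontal neighbours of a data site carry a $1$.
	The nearest run to its left is that of its own frame and ends at distance $2$ or $4$.
	This gives the first claim.

	A fixed site either has a horizontal neighbour carrying a $0$ or is at distance $3$ or $5$ from the end of the nearest run to its left.
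	So no fixed site is a data site, and changing a data bit destroys no frame.
	The change is undone by changing the same data bit again, so it creates none either.
\end{proof}

\subsection{Scales and rods}

A \emph{scale} consists of integers $M \geq 1$ and $K \geq 100$, an even integer $w$ and a list of frame types.
We put $L := K w$ and call $D := \{1, 2\} \times \{1, \ldots, M\}$ the set of \emph{directions}.
The first coordinate of a direction is its \emph{class}.
The list contains one \emph{key type} $\ell_0$ and one \emph{register type} $\ell_E$ for each $E \subset D$ with $|E| \in \{1, 2\}$.
These types are required to be distinct, and the largest one, $\ell_*$, to satisfy $w \geq 2 (\ell_* + 6)$.
When several scales are considered together, their lists are assumed to be disjoint.

Frames of a register type are called \emph{registers}.
The \emph{key} of a frame of key type is the bit at its first data site.
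The collection of all frames and all keys is the \emph{skeleton} of $\sigma$.
By Lemma~\ref{lem:frames}, the skeleton does not depend on the data bits of the registers.

Fix a scale.
For $a = (1, j) \in D$, let
\[
	R_a := \Big\{(x_1, x_2) \in \Z^2 \;\Big|\; |x_1| \leq 10 L, \ \Big|x_2 - \frac{j x_1}{100 M}\Big| \leq w\Big\}.
\]
For $a = (2, j)$, define $R_a$ by exchanging the two coordinates.
Note that $R_a = -R_a$.
A \emph{rod} is a pair $I = (u, a) \in \Z^2 \times D$.
It has \emph{centre} $u$ and \emph{strip} $u + R_a$, and its \emph{axis} is the straight line through $u$ along the strip.

Let $r := \lceil \log_2 (500 L w) \rceil$.
A site $u$ is a \emph{seed} if
\begin{itemize}
	\item there is a frame of type $\ell_0$ at $u$,
	\item at least $r$ such frames lie in $\{u, u + e_1, \ldots, u + w e_1\}$, and
	\item the first $r$ of them have the keys $1, 0, \ldots, 0$.
\end{itemize}
The rod $(u, a)$ is \emph{present} if
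\begin{itemize}
	\item $u$ is a seed,
	\item $(v + R_a) \cap (u + R_a) = \varnothing$ for every other seed $v$, and
	\item a register of type $\ell_{\{a\}}$ lies in $u + R_a$.
\end{itemize}
Presence depends only on the skeleton.
Present rods of the same direction have disjoint strips.

\subsection{The interaction of a scale} \label{sec:interaction}

Let $I = (u, a)$ be present in $\sigma$.
Take the lexicographically first register of type $\ell_{\{a\}}$ in its strip, and let $g_I$ and $s_I$ be the Pauli operators $Z$ at its first and second data site.
We call $s_I$ the \emph{spin} of $I$.
On the two data sites of a register of type $\ell_{\{a, b\}}$ with $b \neq a$, consider the controlled Pauli operators
\[
	U^+ := |0\rangle\langle 0| \otimes 1 + |1\rangle\langle 1| \otimes X
	\quad \text{and} \quad
	U^- := |0\rangle\langle 0| \otimes 1 + |1\rangle\langle 1| \otimes Z.
\]
Let $U_I^\pm$ be the product of $U^\pm$ over all such registers in the strip of $I$, with all $b \neq a$, and set
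\[
	h_I(\sigma) := g_I \Big( \frac{1 + s_I}{2} \, U_I^+ + \frac{1 - s_I}{2} \, U_I^- \Big).
\]
This is a self-adjoint unitary acting on data sites of registers.
It depends on $\sigma$ only through the skeleton.

Define $\widehat h_I |\sigma\rangle := h_I(\sigma) |\sigma\rangle$ and $\widehat s_I |\sigma\rangle := s_I |\sigma\rangle$ if $I$ is present in $\sigma$, and let both vectors be zero otherwise.
A \emph{block} is the span of all basis vectors obtained from a given $|\sigma\rangle$ by changing data bits of registers.
By Lemma~\ref{lem:frames}, the blocks form an orthogonal decomposition, and $\widehat h_I$ acts on each of them either as $0$ or as $h_I(\sigma)$.
Hence $\widehat h_I$ is self-adjoint with norm at most $1$.

Both the presence of $I = (u, a)$ and the operator $h_I(\sigma)$ are determined by the bits in $u + V_a$, where
\[
	V_a := R_a + R_a + \{-2w, \ldots, 2w\}^2.
\]
Thus $\widehat h_I, \widehat s_I \in \mathcal A_{u + V_a}$.
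With $W_a := R_a + V_a$, counting sites gives
\begin{equation} \label{eq:sizes}
	|W_a| \leq 900 L w \leq 25 |R_a|.
\end{equation}

The interaction $\Psi$ of the scale is the sum over $a \in D$ of the interactions
\[
	\Psi_a(x + W_a) := - \frac{1}{|R_a|} \sum_{u \in x + R_a} \widehat h_{(u, a)}, \qquad x \in \Z^2,
\]
which vanish on all other sets.
The strips of all rods in this sum contain $x$, so at most one summand is non-zero on any block.
Therefore $\|\Psi_a(x + W_a)\| \leq 1 / |R_a|$, and \eqref{eq:sizes} shows that
\begin{equation} \label{eq:norm}
	\Psi \text{ is } (900 L w)\text{-body} \quad \text{and} \quad \|\Psi\|_\gamma \leq 50 M (900 L w)^\gamma.
\end{equation}
In every translation-invariant state, $-\sum_{X \ni 0} \Psi(X) / |X|$ has the same expectation as $\sum_{a \in D} \widehat h_{(0, a)}$.

The order parameter of the scale is $m := \sum_{a \in D} \widehat s_{(0, a)}$.
To find a symmetry reversing it, define a local unitary $G_{x, E}$ for each site $x$ and each register type $\ell_E$ of the scale.
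It acts as the identity unless there is a register of type $\ell_E$ at $x$.
In that case it acts on the second data site, as the Pauli operator $X$ if $|E| = 1$ and as $(X + Z) / \sqrt 2$ if $|E| = 2$.
By Lemma~\ref{lem:frames}, these involutions commute and preserve all blocks.
Conjugation by their formal product thus defines an automorphism $\Theta$.
On each block, it reverses the spins $s_I$ of this scale and exchanges $U_I^+$ with $U_I^-$.
So $\Theta$ fixes the operators $\widehat h_I$ of this scale and of every other one, while $\Theta(m) = -m$.

\subsection{A criterion for order}

Consider finitely or countably many scales, indexed by $n$, with couplings $\varepsilon_n > 0$.
Suppose that $\sum_n \varepsilon_n M_n \leq B < \infty$ and set
\[
	A := \sum_n \varepsilon_n \sum_{a \in D_n} \widehat h^{(n)}_{(0, a)}, \qquad
	\theta := \tfrac12 \e^{-100 B}, \qquad
	\rho(\ell) := \frac{\theta^{\ell + 6}}{8 (\ell + 6)}.
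\]
If $\varepsilon_n = \beta J_n$, the maximisers for $A$ are the equilibrium states of $\sum_n J_n \Psi_n$ at inverse temperature $\beta$.

\begin{prop} \label{prop:criterion}
	There is a universal constant $C_0$ with the following property.
	Call a scale \emph{admissible} if its parameters satisfy
	\begin{equation} \label{eq:criterion}
		\begin{aligned}
			M \rho(\ell_0) &\geq C_0, &\qquad w \rho(\ell_*) &\geq C_0 \log L, \\
			\rho(\ell_0) &\geq C_0 \varepsilon M, &\qquad \varepsilon^2 K &\geq C_0 M^6.
		\end{aligned}
	\end{equation}
	Let $(b_n)$ be a real sequence supported on finitely many admissible scales.
	Then
	\[
		p\Big(A + \sum_n b_n m_n\Big) \geq p(A) + \sum_n c_n |b_n|, \qquad c_n := \frac{1}{8 M_n K_n L_n^2}.
	\]
\end{prop}

The series defining $A$ converges in norm and $p$ is continuous.
It is therefore enough to prove the proposition for finitely many scales, and we assume this until the end of Subsection~\ref{sec:lro}.
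We also fix a square $\Lambda$ whose side length is divisible by every $L_n$.

\section{The Widom--Rowlinson representation} \label{sec:WR}

\subsection{Particles and clusters}

Let $\mathcal I_n(\sigma)$ be the set of present rods of scale $n$ with centre in $\Lambda$, and put
\[
	H(\sigma) := \sum_n \varepsilon_n \sum_{I \in \mathcal I_n(\sigma)} h_I(\sigma), \qquad
	S_n := \sum_{I \in \mathcal I_n(\sigma)} s_I, \qquad
	\mathcal Z(\sigma) := \tau(\e^{H(\sigma)}).
\]
The spins commute with $H(\sigma)$.
Taking the trace block by block gives
\begin{equation} \label{eq:blocks}
	\tau\Big(\exp \sum_{x \in \Lambda} \alpha_x\Big(A + \sum_n b_n m_n\Big)\Big)
	= \int \tau\big(\e^{H(\sigma)} \e^{\sum_n b_n S_n}\big) \, \dd \sigma,
\end{equation}
where $\dd \sigma$ is the uniform product measure.
The integrand factorises over the scales, since they act on disjoint sets of qubits.

Fix $\sigma$ and a scale, and drop the index $n$.
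A \emph{particle} is a pair $(I, T)$, where $I \in \mathcal I(\sigma)$ and $T \subset [0, 1]$ is a non-empty finite set of even cardinality.
Let $\nu$ be the measure on particles that equals $\varepsilon^{|T|} \dd T$ for each rod, $\dd T$ being Lebesgue measure on increasing tuples.
Each rod thus has total mass $\cosh \varepsilon - 1$.
A \emph{particle configuration} $\omega$ is a set of particles with at most one on each rod.
We write $\nu(\dd \omega)$ for the corresponding product measure, in which an unoccupied rod has weight $1$.

Two rods of directions $a \neq b$ \emph{share a register} if a register of type $\ell_{\{a, b\}}$ lies in both strips.
Two particles $(I, T)$ and $(I', T')$ are \emph{adjacent} if $I$ and $I'$ share a register and
\[
	N(T, T') := |\{(t, t') \in T \times T' \mid t < t'\}|
\]
is odd.
We disregard the null set on which times coincide, so this relation is symmetric.
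For two-element sets, $N(T, T')$ is odd exactly when $T$ and $T'$ interlace.
The connected components of $\omega$ under adjacency are its \emph{clusters}.

\begin{lemma} \label{lem:WR}
	For every function $f$ of the spins $s = (s_I)_{I \in \mathcal I}$, $\mathcal I = \mathcal I(\sigma)$, we have
	\[
		\tau\big(\e^{\varepsilon \sum_{I} h_I(\sigma)} f(s)\big)
		= 2^{-|\mathcal I|} \sum_{s \in \{\pm 1\}^{\mathcal I}} f(s) \int \1_{\{s \text{ is constant on each cluster of } \omega\}} \, \nu(\dd \omega).
	\]
\end{lemma}

\begin{proof}
	The spins act on distinct qubits and commute with every $h_I = h_I(\sigma)$, so we may fix their values.
	Write the exponential as
	\[
		\sum_{q \geq 0} \varepsilon^q \sum_{I_1, \ldots, I_q} \int_{0 < t_1 < \cdots < t_q < 1} h_{I_1} \cdots h_{I_q} \, \dd t_1 \cdots \dd t_q
	\]
	and let $T_I := \{t_i \mid I_i = I\}$.
	The qubit of $g_I$ is acted on by $h_I$ only, so the trace vanishes unless every $|T_I|$ is even.
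	In that case the non-empty sets $T_I$ define a particle configuration $\omega$ with weight $\nu(\dd \omega)$.

	The remaining trace factorises over the registers of the types $\ell_{\{a, b\}}$, $a \neq b$.
	Such a register is acted on by at most one rod of direction $a$ and at most one of direction $b$.
	Its factor is $1$ unless there are two such rods $I, I'$ and they have opposite spins.
	If so, the ordered product of the operators $U^\pm$ equals $1$ when the first data bit is $0$.
	When that bit is $1$, it equals $(-1)^{N(T_I, T_{I'})}$, because $X$ and $Z$ anticommute and each occurs an even number of times.
	The normalised trace is therefore $1$ if $N(T_I, T_{I'})$ is even and $0$ if it is odd.
\end{proof}

Let $\rk(\omega)$ be $|\omega|$ minus the number of clusters of $\omega$.
We define a probability measure $\P$ in three steps.
\begin{enumerate}
	\item The configuration $\sigma$ has a law proportional to $\mathcal Z(\sigma) \, \dd \sigma$.
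	\item Given $\sigma$, the scales receive independent particle configurations, with laws proportional to $2^{-\rk(\omega)} \nu(\dd \omega)$.
	\item Each cluster and each unoccupied rod receives an independent uniform spin.
\end{enumerate}
We write $\P_\sigma$ and $\E_\sigma$ for probabilities and expectations given $\sigma$.
By \eqref{eq:blocks} and Lemma~\ref{lem:WR},
\begin{equation} \label{eq:laplace}
	p\Big(A + \sum_n b_n m_n\Big) - p(A) = \lim_\Lambda \frac{1}{|\Lambda|} \log \E\big[\e^{\sum_n b_n S_n}\big].
\end{equation}

\subsection{A moment bound}

The number $\rk(\omega)$ counts the edges in a spanning forest of the adjacency graph, so it can only increase when particles are added.
The gas is repulsive in this sense, which gives the following.

\begin{lemma} \label{lem:moment}
	For every measurable function $f \geq 0$ on particles,
	\[
		\E_\sigma \Big[\prod_{\pi \in \omega} (1 + f(\pi))\Big] \leq \exp \int f \, \dd \nu.
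	\]
\end{lemma}

\begin{proof}
	Expand the product as $\sum_{\xi \subset \omega} \prod_{\pi \in \xi} f(\pi)$ and use $\rk(\omega) \geq \rk(\omega \setminus \xi)$.
	Then drop the constraint that $\xi$ and $\omega \setminus \xi$ occupy different rods.
	The integral over $\omega \setminus \xi$ cancels the normalisation, and what remains is $\prod_{I} \big(1 + \int f(I, T) \, \varepsilon^{|T|} \dd T\big)$.
\end{proof}

\subsection{Sets of non-adjacent particles}

Until the last paragraph of Subsection~\ref{sec:lro}, we work with one admissible scale and abbreviate $\rho := \rho(\ell_0)$.
The constants $c$ and $C$ never depend on $C_0$.
For large $C_0$, the conditions \eqref{eq:criterion} imply
\begin{equation} \label{eq:consequences}
	\varepsilon \leq \frac{1}{2M}, \qquad K \geq 50 M, \qquad \rho K \geq C_0 M, \qquad \rho w \geq r.
\end{equation}

Tile $\Z^2$ by squares of $L \times L$ sites, called \emph{cells}, in such a way that $\Lambda$ is a union of cells.
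The \emph{home} of a rod, or of a particle on it, is the cell containing its centre.
The \emph{height} of a rod of class $1$ is the ordinate at which its axis meets the leftmost column of its home.
For class $2$, we exchange the coordinates.
For a given home and class, the heights lie in an interval of length $1.01 L$.
Present rods with the same home and direction have disjoint strips, so their heights differ by more than $w$.
In particular,
\begin{equation} \label{eq:count}
	\text{a cell is home to at most $2K$ present rods of each direction.}
\end{equation}

A cell $Q$ is \emph{furnished} if every horizontal segment of $w/2$ sites within distance $100 L$ of $Q$ contains at least $\rho(\ell) w$ frames of type $\ell$, for each type $\ell$ of the scale.
Suppose that $Q$ is furnished, and consider two present rods of different directions centred within distance $50 L$ of $Q$.
If their axes meet at a point within distance $5L$ of both centres, then both strips contain all sites within distance $w/2$ of that point.
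Hence the rods share a register.
We refer to this as the \emph{crossing property}.

The next lemma is the reason for using many directions.
The particles with a given home can have a total mass of order $\varepsilon^2 M K$, but its bound contains no factor $M$.

\begin{lemma} \label{lem:container}
	Let $Q'$ be a cell at most $25$ cells away from a furnished cell.
	There is a family of at most $2^{200 M^6}$ measurable sets of particles, each of $\nu$-mass at most $41 \varepsilon^2 K$, such that every set of pairwise non-adjacent particles with home $Q'$ is contained in a member of the family.
\end{lemma}

\begin{proof}
	For each class, cover the possible heights by $100 M$ disjoint \emph{bins} of length $L / (50 M)$.
	A bin holds at most $K / (50 M) + 1 \leq K / (25 M)$ present rods of each direction.
	Two rods of the same class and bin but of different directions have slopes differing by at least $1 / (100 M)$.
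	Their axes thus meet within distance $3L$ of both centres, and they share a register by the crossing property.

	Divide $[0, 1]$ into $M^2$ intervals of equal length.
	To a particle with $|T| = 2$, assign a \emph{label} consisting of its class, its bin and the triple $(j, i, i')$.
	Here $j$ is the second coordinate of its direction, and $i \leq i'$ index the intervals containing its two times.
	There are at most $200 M^6$ labels, and the particles with a given label have mass at most $\varepsilon^2 K / (25 M^5)$.

	Fix a class and a bin.
	At most $M^4$ triples are \emph{short} in the sense that $i' - i < M$.
	Group the other triples by the value of $(i - j, i' - j)$, which gives at most $(M^2 + M)^2 \leq 4 M^4$ groups.
	Two different triples in one group have the form $(j, i, i')$ and $(j + q, i + q, i' + q)$ with $1 \leq q < M$.
	Since
	\[
		i < i + q < i' < i' + q,
	\]
	any two particles with these labels are adjacent.

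	A set of pairwise non-adjacent particles therefore uses at most one label from each group.
	For every choice of one label per group, form the set of all particles with home $Q'$ that have a chosen label, a short label or $|T| \geq 4$.
	These sets make up the family.
	By \eqref{eq:count} and \eqref{eq:consequences}, each has mass at most
	\[
		200 M \cdot 5 M^4 \cdot \frac{\varepsilon^2 K}{25 M^5} + 4 M K \cdot \frac{\varepsilon^4}{12} \leq 41 \varepsilon^2 K. \qedhere
	\]
\end{proof}

\section{Proof of the main results} \label{sec:proofs}

We prove Proposition~\ref{prop:criterion} by showing that $\omega$ has a macroscopic cluster.
The first step controls the skeleton, the second the particles given the skeleton, and the third is a Peierls argument.

\subsection{Proof of Proposition~\ref{prop:criterion} -- the skeleton}

Call a cell \emph{regular} if it is furnished and is home to at least $10^{-5} \rho K$ present rods of each direction.
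This event depends only on the bits within distance $200 L$ of the cell.

\begin{lemma} \label{lem:regular}
	Let $\delta > 0$ and let $C_0$ be sufficiently large in terms of $\delta$.
	Given all bits at distance more than $200 L$ from a cell $Q$, the conditional probability under $\P$ that $Q$ is not regular is at most $\delta$.
\end{lemma}

\begin{proof}
	We use the inequality $|\log \tau(\e^H) - \log \tau(\e^{H'})| \leq \|H - H'\|$ for self-adjoint $H$ and $H'$.
	We also use Chernoff's bound, by which a sum of independent indicators with mean $\mu$ is smaller than $\mu / 2$ with probability at most $\e^{-\mu / 8}$.

	\emph{Frames.}
	Let $\sigma$ and $\sigma'$ differ only at $x$.
	Rods $(u, a)$ with $x \notin u + V_a$ contribute the same operator to $H(\sigma)$ and $H(\sigma')$.
	The other rods have strips inside $x + W_a$.
	By \eqref{eq:sizes}, at most $25$ of them are present for each scale and direction, in either configuration.
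	Hence $\|H(\sigma) - H(\sigma')\| \leq 100 B$.
	Under $\P$, each bit thus takes each value with conditional probability at least $\theta$, given all other bits.

	A horizontal segment of $w/2$ sites contains at least $w / (4 (\ell + 6))$ disjoint pieces of $\ell + 6$ sites.
	Each piece forms a frame of type $\ell$ with conditional probability at least $\theta^{\ell + 6}$, given all bits outside it.
	The number of such frames therefore dominates a binomial variable with mean at least $2 \rho(\ell) w$.
	There are at most $C L^2$ relevant segments and at most $\ell_* \leq L$ types.
	So the conditional probability that $Q$ is not furnished is at most
	\[
		C L^3 \e^{-\rho(\ell_*) w / 4} \leq C L^{3 - C_0 / 4} \leq \delta / 2.
	\]

	\emph{Keys.}
	Now condition on all frames, and on all bits except the keys of the frames of type $\ell_0$ within distance $50 L$ of $Q$.
	Assume that $Q$ is furnished.
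	Under $\dd \sigma$, the remaining keys are independent and uniform by Lemma~\ref{lem:frames}.
	They affect only rods of the present scale centred within distance $100 L$ of $Q$.
	By \eqref{eq:count}, their conditional law under $\P$ has density at most $\e^{C \varepsilon M K}$ with respect to the uniform law.
	We first estimate probabilities under the latter.

	Since $\rho w \geq r$, the site of a frame of type $\ell_0$ within distance $30 L$ of $Q$ is a seed with probability $2^{-r}$.
	Two distinct such sites are both seeds with probability at most $4^{-r}$, because their lists of $r$ frames are either disjoint or prescribe conflicting keys.
	Moreover, $|R_a + R_a| \leq 205 L w \leq 2^{r - 1}$.
	So, for each frame of type $\ell_0$ at a site $u \in Q$, the rod $(u, a)$ is present with probability at least
	\[
		2^{-r} - |R_a + R_a| \, 4^{-r} \geq 2^{-r - 1} \geq \frac{1}{2000 L w}.
	\]

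	Let $a = (1, j)$; the other class is treated in the same way.
	Take $\lfloor K / 20 \rfloor$ lines of slope $j / (100 M)$ through the middle half of the left side of $Q$, spaced $10 w$ apart vertically.
	For each line, consider the band of all sites of $Q$ within vertical distance $w/2$ of it.
	The band contains $2K$ disjoint squares of $w/2 \times w/2$ sites, and hence at least $\rho L w$ frames of type $\ell_0$.
	At most one rod of direction $a$ centred in the band can be present, so one is present with probability at least $\rho / 2000$.
	This event depends only on the keys of frames within vertical distance $4w$ of the line.
	Different bands are therefore independent.

	The expected number of bands with a present rod is at least $2 \cdot 10^{-5} \rho K$.
	We apply Chernoff's bound, sum over the $2M$ directions and reinsert the density.
	The conditional probability that $Q$ is not regular is then at most
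	\[
		2 M \exp(C \varepsilon M K - c \rho K).
	\]
	This is at most $\delta / 2$ for large $C_0$, since $\varepsilon M \leq \rho / C_0$ and $\rho K \geq C_0 M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion} -- insertion of particles}

A particle of class $1$ is a \emph{bridge} if $T$ consists of one time in $(0, \frac14)$ and one in $(\frac12, \frac34)$.
For class $2$, we use the intervals $(\frac14, \frac12)$ and $(\frac34, 1)$ instead.
The bridges on a given rod have mass $\varepsilon^2 / 16$.
A cell in $\Lambda$ is \emph{open} if it is regular and is home to a bridge of each class in $\omega$.
Otherwise it is \emph{closed}.

\begin{lemma} \label{lem:open}
	Let $\delta > 0$ and let $C_0$ be sufficiently large in terms of $\delta$.
	If $\mathcal Q$ is a set of cells in $\Lambda$ that are regular in $\sigma$, then
	\[
		\P_\sigma(\text{all cells of $\mathcal Q$ are closed}) \leq \delta^{|\mathcal Q|}.
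	\]
\end{lemma}

\begin{proof}
	Choose a class for each $Q \in \mathcal Q$.
	Let $\mathcal J$ be the set of present rods whose home is in $\mathcal Q$ and whose class is the one chosen for that home.
	By regularity, $|\mathcal J| \geq 10^{-5} \rho M K |\mathcal Q|$.
	Let $F$ be the event that no rod of $\mathcal J$ carries a bridge.
	There are $2^{|\mathcal Q|}$ choices of classes, so it suffices to prove $\P_\sigma(F) \leq (\delta / 2)^{|\mathcal Q|}$.

	Let $\mathcal N$ be the set of cells at most $25$ cells away from $\mathcal Q$, so that $|\mathcal N| \leq 51^2 |\mathcal Q|$.
	Any particle adjacent to a particle on $\mathcal J$ has its home in $\mathcal N$.
	Denote by $\kappa(\omega)$ the number of clusters containing a particle with home in $\mathcal N$, and by $o(\omega)$ the number of occupied rods in $\mathcal J$.

	If $\xi$ is a configuration of bridges on unoccupied rods of $\mathcal J$, then
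	\[
		\rk(\omega \cup \xi) \leq \rk(\omega) + |\xi| + \kappa(\omega),
	\]
	because the clusters not counted by $\kappa(\omega)$ are unaffected by $\xi$.
	For $\omega \in F$, the pair $(\omega, \xi)$ can be recovered from $\omega \cup \xi$.
	We integrate over these pairs and compare with the normalisation of $\P_\sigma$.
	With $\eta := \varepsilon^2 / 32$, this gives
	\[
		\E_\sigma\big[\1_F \, 2^{-\kappa} (1 + \eta)^{|\mathcal J| - o}\big] \leq 1.
	\]
	The Cauchy--Schwarz inequality now yields
	\begin{equation} \label{eq:CS}
		\P_\sigma(F)^2 \leq (1 + \eta)^{-|\mathcal J|} \, \E_\sigma\big[2^\kappa (1 + \eta)^{o}\big].
	\end{equation}

	From each cluster counted by $\kappa$, pick one particle with home in $\mathcal N$.
	These particles are pairwise non-adjacent.
	Applying Lemma~\ref{lem:container} to every cell of $\mathcal N$, we obtain
	\[
		2^{\kappa(\omega)} \leq \sum_{U} 2^{|\omega \cap U|}.
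	\]
	Here $U$ runs over a family of at most $2^{200 M^6 |\mathcal N|}$ sets that does not depend on $\omega$, and $\nu(U) \leq 41 \varepsilon^2 K |\mathcal N|$.
	Lemma~\ref{lem:moment} with $f(I, T) = 2 \cdot \1_U(I, T) + \eta \1_{\mathcal J}(I)$ gives
	\[
		\E_\sigma\big[2^{|\omega \cap U|} (1 + \eta)^o\big] \leq \exp\big(82 \varepsilon^2 K |\mathcal N| + \eta |\mathcal J| (\cosh \varepsilon - 1)\big).
	\]
	Since $\cosh \varepsilon - 1 \leq 1/4$ and $1 + \eta \geq \e^{\eta / 2}$, it follows from \eqref{eq:CS} that
	\begin{align*}
		\P_\sigma(F)^2
		&\leq \exp\big((200 M^6 + 82 \varepsilon^2 K) |\mathcal N| - \eta |\mathcal J| / 4\big) \\
		&\leq \exp\big(-(c \rho M - C) \, \varepsilon^2 K |\mathcal Q|\big).
	\end{align*}
	As $\rho M \geq C_0$ and $\varepsilon^2 K \geq C_0$, this proves the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion} -- long-range order} \label{sec:lro}

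Every set $\mathcal Q$ of cells in $\Lambda$ has a subset $\mathcal Q'$ of size at least $|\mathcal Q| / 500^2$ whose $200L$-neighbourhoods are disjoint.
We sum over the possible sets of irregular cells in $\mathcal Q'$.
Applying Lemma~\ref{lem:regular} to these one at a time and Lemma~\ref{lem:open} to the others, we get
\[
	\P(\text{all cells of $\mathcal Q$ are closed}) \leq (2 \delta)^{|\mathcal Q'|} \leq \delta_1^{|\mathcal Q|}.
\]
Here $\delta_1$ can be made arbitrarily small by increasing $C_0$.

Let $\Lambda$ consist of $N \times N$ cells.
Suppose that two cells $Q$ and $Q'$ are not joined by a nearest-neighbour path of open cells in $\Lambda$.
Take a minimal set of closed cells meeting every path from $Q$ to $Q'$ in $\Lambda$.
By planar duality, this set is connected when diagonal neighbours are allowed, cf.\ \cite{Timar}.
If it has $q$ cells, it lies in a square of $q \times q$ cells.
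For $q < N$, the rest of $\Lambda$ is connected, so the square contains $Q$ or $Q'$.
In any case, the set lies within $q$ cells of $Q$ or of $Q'$.
At most $C^q$ connected sets of $q$ cells contain a given cell, and hence
\[
	\P(\text{$Q$ and $Q'$ are not joined}) \leq 2 \sum_{q \geq 1} (2q + 1)^2 (C \delta_1)^q \leq \frac12
\]
for large $C_0$.
This fixes $C_0$.

Consider two bridges of different classes whose homes are open and are either equal or nearest neighbours.
Their axes meet within distance $3L$ of both centres and their times interlace.
They are thus adjacent by the crossing property.
Consequently, all bridges whose homes lie on a path of open cells belong to one cluster.
Since the clusters carry independent uniform spins, the total spin $S$ of our scale satisfies
\[
	\E[S^2] \geq \E\Big[\sum_{\text{clusters } \xi} |\xi|^2\Big] \geq \sum_{Q, Q'} \P(\text{$Q$ and $Q'$ are joined}) \geq \frac{N^4}{2}.
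\]
By \eqref{eq:count}, we have $|S| \leq 4 M K N^2$, so
\begin{equation} \label{eq:magnetisation}
	\E |S| \geq \frac{N^2}{8 M K} = \frac{|\Lambda|}{8 M K L^2}.
\end{equation}

Finally, let $(b_n)$ be supported on $q$ admissible scales.
The joint law of the $S_n$ is invariant under changing the sign of any one of them.
Jensen's inequality and \eqref{eq:magnetisation} therefore give
\[
	\E\big[\e^{\sum_n b_n S_n}\big]
	= \E\Big[\prod_n \cosh(b_n S_n)\Big]
	\geq 2^{-q} \, \E\big[\e^{\sum_n |b_n| |S_n|}\big]
	\geq 2^{-q} \, \e^{|\Lambda| \sum_n c_n |b_n|}.
\]
Inserting this into \eqref{eq:laplace} proves Proposition~\ref{prop:criterion}.
\hfill $\square$

\subsection{Proof of Theorem~\ref{thm:all}}

For $n \in \N$, choose
\[
	M_n := 2^{n^2}, \qquad w_n := 2^{M_n^3}, \qquad K_n := w_n^n, \qquad J_n := M_n^4 K_n^{-1/2}.
\]
Scale $n$ receives the key type $2n$.
Its at most $3 M_n^2$ register types are the smallest odd integers greater than $1$ not used by earlier scales.
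All its types are then at most $9 M_n^2$, so the requirements on a scale are met.
Let $\Phi := \sum_n J_n \Psi_n$.
By \eqref{eq:norm},
\[
	\|\Phi\|_\gamma \leq C \sum_n M_n^5 \, w_n^{(n + 2) \gamma - n/2} < \infty \qquad \text{for } 0 \leq \gamma < \tfrac12,
\]
since the exponent of $w_n$ is eventually smaller than $-1$.
The symmetries $\Theta_n$ and the observables $m_n$ were constructed in Subsection~\ref{sec:interaction}.

Fix $\beta \in (0, \infty)$, and put $\varepsilon_n := \beta J_n$ and $B := \beta \sum_n J_n M_n < \infty$.
The resulting $\theta$ does not depend on $n$.
Scale $n$ is admissible as soon as
\begin{align*}
	2^{n^2} \rho(2n) &\geq C_0, & 2^{M_n^3} \rho(9 M_n^2) &\geq C_0 (n + 1) M_n^3, \\
	\rho(2n) &\geq C_0 \beta M_n^5 \, 2^{-n M_n^3 / 2}, & \beta^2 M_n^8 &\geq C_0 M_n^6.
\end{align*}
Since $\rho(\ell)$ decays only exponentially in $\ell$, all four inequalities hold for $n \geq n_0(\beta)$.
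Let $(b_n)_{n \geq n_0(\beta)}$ be a finitely supported real sequence.
By Proposition~\ref{prop:criterion} and \eqref{eq:tangent}, there is an equilibrium state $\psi$ with
\begin{equation} \label{eq:states}
	\psi\Big(\sum_n b_n m_n\Big) \geq \sum_n c_n |b_n|.
\end{equation}
This contains the second assertion of the theorem.

Suppose that there were only finitely many ergodic equilibrium states.
We could then choose $(b_n) \neq 0$ such that all of them vanish on $\sum_n b_n m_n$.
By the Krein--Milman theorem, so would every equilibrium state, contradicting \eqref{eq:states}.
\hfill $\square$

\subsection{Proof of Theorem~\ref{thm:finite}}

We use a single scale and $B = 1$.
Take $\ell_0 := 2$ and $M := \lceil C_0 / \rho(2) \rceil$, and let the register types be the first $2M^2 + M$ integers greater than $2$.
Thus $M$ and $\ell_*$ are universal constants.
Given a large $k$, let $w$ be the smallest even integer with $w \rho(\ell_*) \geq C_0 \log k$, and let $K := \lfloor k / (900 w^2) \rfloor$.
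Then $w \geq 2 (\ell_* + 6)$, $K \geq \max\{100, c k / (\log k)^2\}$ and $L \leq k$.

By \eqref{eq:norm}, the finite-range interaction $\Phi := \Psi / (50 M)$ is $k$-body and has $\|\Phi\|_0 \leq 1$.
For $\beta \leq 1$, the coupling $\varepsilon = \beta / (50 M)$ satisfies $\varepsilon M \leq B$.
The first two conditions in \eqref{eq:criterion} hold by construction.
The third holds for $\beta \leq c'$ and the fourth for $\beta \geq C' \log k / \sqrt k$, with universal constants $c', C' > 0$.
For such $\beta$, Proposition~\ref{prop:criterion} and \eqref{eq:tangent}, applied to $m$ and to $-m$, provide equilibrium states $\psi_\pm$ with $\psi_-(m) < 0 < \psi_+(m)$.
As $\Phi$ has finite range, these are translation-invariant $\beta$-KMS states.
\hfill $\square$

\end{document}
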